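\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\qP}{q\mathrm{P}_{\mathrm{VI}}}

\title{Fredholm determinant tau functions for all orbits of $q$-Painlev\'e VI}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

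\begin{abstract}
We attach eight Fredholm determinants to every orbit of the $q$-difference sixth Painlev\'e equation, for all parameter values and all $0<|q|<1$. They are entire in $\log t$, and both transcendents are ratios of products of them. The order of vanishing of the $j$th determinant equals the intersection multiplicity of the solution with the $j$th exceptional divisor of the initial value space. The only exceptions are times whose forward orbit meets a curve on which the equation is indeterminate, and there we compute the excess. This extends a theorem of Desiraju and Roffelsen on the zero sets of four tau functions of generic solutions. For their solutions, we identify the four missing tau functions as Widom constants with explicitly shifted parameters, prove their conjectured formula for the second transcendent, and show that exceptional times do occur.
\end{abstract}

\maketitle

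\section{Introduction}

A tau function of a Painlev\'e equation should be holomorphic, and should vanish exactly when the solution meets a distinguished curve in the initial value space. Gavrylenko and Lisovyy \cite{GL} wrote the generic tau function of Painlev\'e VI as a Fredholm determinant built from two hypergeometric parametrices. Cafasso, Gavrylenko and Lisovyy \cite{CGL} recognised it as a Widom constant, and Gavrylenko \cite{G} carried the construction over to $q$-Painlev\'e III$_3$.

For the equation $\qP$ of Jimbo and Sakai \cite{JS}, the two parametrices come from a decomposition of the connection matrix found by Mano \cite{M} and developed in \cite{ORS,R}. Desiraju and Roffelsen \cite{DR} used it to define a Widom constant $\tau_W$. Their main theorem matches the zero sets of $\tau_W$ and three shifted copies of it with four of the eight exceptional lines. It assumes non-resonant parameters and generic integration constants, it omits four $q$-lines of times, and it does not address multiplicities. They ask for the other four tau functions and conjecture a formula for the second transcendent in terms of them \cite[\S5]{DR}.

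We remove these restrictions and settle both questions. In particular, our results cover logarithmic and truncated solutions, Riccati solutions, and surfaces with infinitely near base points. We also find that \cite[Theorem 1.1]{DR} needs an additional hypothesis at certain times, and we determine exactly when zeros and exceptional lines correspond.

Several of our tools have a history. Determinants attached to pairs of subspaces go back to Sato and to Segal and Wilson \cite{SW}. Finite rank changes of Widom constants are used in \cite{G,DR}, and vector bundles on $\C^*/q^{\Z}$ in \cite{ORS}. Arinkin and Borodin \cite{AB1,AB2} describe difference Painlev\'e surfaces by connections on $\OO\oplus\OO(-1)$, and discrete tau functions by determinants of cohomology; see also Rains \cite{Ra}. Bilinear equations for eight tau functions of $\qP$ appear in \cite{JSRG,TM}, and for series of conformal blocks in \cite{JNS,St}, so the form of our equations \eqref{eq:bil} is not new. Fredholm determinants for certain special solutions are studied in \cite{Z}.

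\subsection{Main results}
Fix $0<|q|<1$, a value of $\log q$, and $\theta=(\theta_0,\theta_t,\theta_1,\theta_\infty)\in\C^4$. The time $t$ varies on the Riemann surface of the logarithm, and a bar denotes the shift $t\mapsto qt$. With
\[
(a_1,\dots,a_8)=\big(q^{-\theta_\infty},\ q^{\theta_\infty-1},\ q^{\theta_0-1}t,\ q^{-\theta_0-1}t,\ q^{\theta_1},\ q^{-\theta_1},\ q^{\theta_t}t,\ q^{-\theta_t}t\big),
\]
the equation $\qP$ reads
\begin{equation}\label{eq:qp}
g\bar g=\frac{(f-a_7)(f-a_8)}{q(f-a_5)(f-a_6)},\qquad
f\bar f=\frac{(\bar g-\bar a_3)(\bar g-\bar a_4)}{(\bar g-a_1)(\bar g-a_2)}.
\end{equation}
Its initial value space $\X_t$ is obtained by blowing up $\PP^1\times\PP^1$ at
\[
b_{1,2}=(\infty,a_{1,2}),\quad b_{3,4}=(0,a_{3,4}),\quad b_{5,6}=(a_{5,6},\infty),\quad b_{7,8}=(a_{7,8},0)
\]
and removing the strict transforms of the lines $f=0,\infty$ and $g=0,\infty$. We write $E_j$ for the exceptional divisor over $b_j$. The numbering agrees with \cite{DR}, and coinciding base points are treated in Section \ref{sec:surface}.

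Equation \eqref{eq:qp} defines an isomorphism $T:\X_t\to\X_{qt}$ for $t$ outside the set $\mathcal R$ of times lying over
\[
q^{\pm\theta_t\pm\theta_1},\qquad q^{\pm\theta_0-\theta_\infty},\qquad q^{\pm\theta_0+\theta_\infty-1}.
\]
At these times one of the fractions in \eqref{eq:qp} has a common factor. By a \emph{solution} we mean a holomorphic section $t\mapsto\gamma(t)\in\X_t$, defined for all $t$, with $\gamma(qt)=T\gamma(t)$ for $t\notin\mathcal R$. For a divisor $E$, we write $(\gamma\cdot E)_t$ for the order at $t$ of a local equation of $E$ along $\gamma$. It is infinite if $\gamma$ lies in $E$. We call $t$ \emph{small} if
\begin{equation}\label{eq:small}
\max(|a_3|,|a_4|)<\min(|a_1|,|a_2|),\qquad \max(|a_7|,|a_8|)<\min(|a_5|,|a_6|).
\end{equation}
Every forward orbit reaches small times, so we prescribe initial values there.

\begin{theorem}\label{thm:main}
Let $\theta\in\C^4$ be arbitrary, let $t_0$ be small, and let $p$ be any point of $\X_{t_0}$. There exist a solution $\gamma=(f,g)$ with $\gamma(t_0)=p$ and eight Fredholm determinants $\tau_1,\dots,\tau_8$, given by Definition \ref{def:tau} and entire in $\log t$, such that
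\begin{equation}\label{eq:fg}
f=t\,\frac{\tau_3\tau_4}{\tau_1\tau_2},\qquad g=\frac tq\,\frac{\tau_7\tau_8}{\tau_5\tau_6},
\end{equation}
and such that, for every $t\notin q^{\Z_{\le0}}\mathcal R$,
\begin{equation}\label{eq:main}
\ord_t\tau_j=(\gamma\cdot E_j)_t\qquad(1\le j\le8).
\end{equation}
\end{theorem}

The next theorem covers the remaining times. Let $L_j$ be the pull-back of the line $g=a_j$ (for $j\le4$) or $f=a_j$ (for $j\ge5$), minus $E_j$. Put
\begin{align*}
\mu_f(t)&=\min\{(\gamma\cdot(L_5+L_6))_t,\ (\gamma\cdot(L_7+L_8))_t\},&
\nu_f(t)&=\min\{\ord_t\tau_1\tau_2,\ \ord_t\tau_3\tau_4\},\\
\mu_g(t)&=\min\{(\gamma\cdot(L_1+L_2))_t,\ (\gamma\cdot(L_3+L_4))_t\},&
\nu_g(t)&=\min\{\ord_t\tau_5\tau_6,\ \ord_t\tau_7\tau_8\}.
\end{align*}
The numbers $\mu_f(t)$ and $\mu_g(qt)$ vanish unless $t\in\mathcal R$. They measure the contact of $\gamma$ with curves on which a fraction in \eqref{eq:qp} reads $0/0$.

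\begin{theorem}\label{thm:sharp}
Let $\gamma$ and $\tau_j$ be as in Theorem \ref{thm:main}, or more generally come from an admissible datum (Definition \ref{def:adm}). Then the following hold at every time $t$.
\begin{enumerate}
\item If $n\ge0$ and $q^nt$ is small, then $\ord_t\tau_j=(\gamma\cdot T^nE_j)_{q^nt}$. Here the strict transform $T^nE_j$ is taken in the family of surfaces over all $(\theta,t)$.
\item We have
\[
\nu_f(t)=\sum_{n\ge1}\big(2n\,\mu_f(q^nt)+(2n-1)\mu_g(q^nt)\big),\qquad
\nu_g(t)=\sum_{n\ge0}\big((2n+1)\mu_f(q^nt)+2n\,\mu_g(q^nt)\big).
\]
\item The eight equalities \eqref{eq:main} hold at $t$ if and only if $\mu_f(q^nt)=\mu_g(q^{n+1}t)=0$ for all $n\ge0$.
\end{enumerate}
\end{theorem}

We now specialise to the setting of \cite{DR}. There $0<q<1$, and with $\Lambda=\Z+\frac{2\pi i}{\log q}\Z$ the parameters and the integration constants $\sigma\in\C$, $s\in\C^*$ satisfy
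\begin{equation}\label{eq:generic}
2\theta_0,2\theta_t,2\theta_1,2\theta_\infty\notin\Lambda,\qquad 0<\Re\sigma<\tfrac12,\qquad \sigma\pm\theta_0\pm\theta_t,\ \sigma\pm\theta_1\pm\theta_\infty\notin\Lambda .
\end{equation}
The time domain is $\mathcal T=\C\setminus(\mathbb R_{\ge0}\cup q^{\Z\pm\theta_t\pm\theta_1})$. We recall the Widom constant $\tau_W(t;\theta,\sigma,s)$ and the rescaled twist parameter $r$ in Section \ref{sec:widom}. Define $\tau_j^W(t)=\tau_W(t';\theta',\sigma',s')$ by the following table, with upper signs for odd $j$.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccccc}
j&t'&\theta_0'&\theta_t'&\theta_1'&\theta_\infty'&\sigma'&s'\\\hline
1&t&\theta_0&\theta_t&\theta_1&\theta_\infty&\sigma&s\\
2&t&\theta_0&\theta_t&\theta_1&\theta_\infty-1&\sigma&s\\
3,4&t&\theta_0\pm\frac12&\theta_t&\theta_1&\theta_\infty-\frac12&\frac12-\sigma&-1/s\\
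5,6&q^{-1/2}t&\theta_0&\theta_t&\theta_1\pm\frac12&\theta_\infty-\frac12&\sigma&s\\
7,8&q^{-1/2}t&\theta_0&\theta_t\mp\frac12&\theta_1&\theta_\infty-\frac12&\frac12-\sigma&-1/s
\end{array}
\end{equation}
The shifts for $j\le4$ are those of \cite{DR}. We abbreviate $[x]=1-q^x$ and $[x;y]=[x+y][x-y]$, and set
\[
\mathcal P(t;\theta)=\prod_{\pm,\pm}\ \prod_{k,l\ge0}\big(1-q^{1+k+l\pm\theta_t\pm\theta_1}t\big).
\]

\begin{theorem}\label{thm:widom}
Under \eqref{eq:generic}, the solution of \cite{DR} with constants $\sigma,s$ comes from an admissible datum. Up to a factor $Ct^c$ with $C\neq0$, its $j$th tau function is $\mathcal P(t';\theta')\,\tau_j^W(t)$. Moreover,
\begin{equation}\label{eq:gconj}
g=-\frac{q^{\sigma-1-\theta_t}\,[\theta_t+\sigma;\theta_0]\,[\theta_1+\theta_\infty+\sigma]}{(q^\sigma-q^{-\sigma})^2\,[\theta_1+\theta_\infty-\sigma]}\ r^{-1}(-t)^{1-2\sigma}\ \frac{\tau_7^W\tau_8^W}{\tau_5^W\tau_6^W}.
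\end{equation}
\end{theorem}

Formula \eqref{eq:gconj} is the one conjectured in \cite[\S5]{DR}. Exceptional times occur even in this family.

\begin{proposition}\label{prop:example}
Assume \eqref{eq:generic} and $t_*=q^{-\theta_0-\theta_\infty}\in\mathcal T$. For a suitable $s\in\C^*$, all of $\tau_1^W,\dots,\tau_8^W$ vanish at $q^{-n}t_*$ for every $n\ge1$.
\end{proposition}

Since $E_1\cap E_3=\emptyset$, the equivalence in \cite[Theorem 1.1]{DR} fails at these times. Its proof invokes \cite[Theorem 2.12]{JR}, which assumes an irreducible connection matrix, and that assumption has to be retained.

\subsection{Overview of the paper}
Section \ref{sec:setup} describes the surfaces and the parametrices. Section \ref{sec:det} constructs the determinants. In Section \ref{sec:sol} we derive their bilinear equations and prove the results above. We choose a gauge in which both parametrices are holomorphic on all of $\C^*$. No contour then has to separate their singularities, which is why the determinants are entire.

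\section{Setup: surfaces and parametrices}\label{sec:setup}

\subsection{Notation}
We write $(x_1,x_2;q)_\infty=\prod_{n\ge0}(1-q^nx_1)(1-q^nx_2)$, and similarly with one argument, and we put
\[
\phi^i(z)=(qa_7/z,qa_8/z;q)_\infty,\qquad \phi^e(z)=(z/a_5,z/a_6;q)_\infty .
\]
The involution $j\mapsto j^*$ swaps $1\leftrightarrow2$, $3\leftrightarrow4$, $5\leftrightarrow6$, $7\leftrightarrow8$. The sign $\doteq$ means equality up to a factor $Ct^c$ with $C\ne0$. The adjugate of a matrix is $\adj$, and $\sigma_3=\diag(1,-1)$. We often use $qa_1a_2=a_5a_6=1$ and $q^2a_3a_4=a_7a_8=t^2$.

\subsection{The family of initial value spaces}\label{sec:surface}
Let $(\theta,\log t)$ vary in $\C^5$. Blow up $\PP^1\times\PP^1\times\C^5$ along $b_2,b_4,b_6,b_8$. Then blow up along $b_1,b_3,b_5,b_7$, each lifted to the strict transform of the coordinate line on which it lies. Call the result $\widehat\X$, and remove the strict transforms of the four coordinate lines to obtain $\X$. Its fibres are the surfaces $\X_t$, and the $E_j$ and $L_j$ are divisors on $\X$. If $a_7=a_8$, for instance, then $E_8$ restricts on $\X_t$ to the sum of $E_7$ and a $(-2)$-curve.

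The part of $\X$ where $f\in\C^*$ and $g\neq\infty$ is described by
\begin{equation}\label{eq:chart}
f-a_7=\xi\eta',\qquad f-a_8=\xi'\eta,\qquad g=\xi\eta,\qquad (\xi,\xi')\ne(0,0),
\end{equation}
modulo $(\xi,\xi',\eta,\eta')\sim(c\xi,c\xi',\eta/c,\eta'/c)$. Indeed, $\xi=1$ and $\xi'=1$ give the usual charts of the first and second blow-up. Here $E_7=\{\xi=0\}$ and $E_8=\{\eta=0\}$. Replacing $(f,g)$ by $(f,1/g)$, $(g,f)$ and $(g,1/f)$ gives charts for the other three pairs, and the four charts cover $\X$. The functions
\begin{equation}\label{eq:u}
u_1=\frac{(f-a_7)(f-a_8)}{qg},\qquad u_2=q(f-a_5)(f-a_6)\,g
\end{equation}
are therefore holomorphic on $\X\cap\{f\ne\infty\}$.

\begin{lemma}\label{lem:T}
\begin{enumerate}
\item For $t\notin\mathcal R$, the map $T$ is biholomorphic between neighbourhoods of $\X_t$ and $\X_{qt}$ in $\X$.
\item $T$ is an isomorphism of $\X$ in codimension one, with $TE_{j^*}=L_j$ for $j\le4$ and $TL_k=E_{k^*}$ for $k\ge5$.
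\item For fixed $\theta$, the maps $T^{\pm1}$ carry local holomorphic sections $t\mapsto\gamma(t)\in\X_t$ to such sections, also across $\mathcal R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $T$ is composed of the half steps $(f,g)\mapsto(f,\bar g)\mapsto(\bar f,\bar g)$. They have the same form, so we treat the first. Build $\X'$ like $\X$ from the coordinates $(f,\bar g)$, with $\bar a_3,\bar a_4$ in place of $a_3,a_4$ and with the odd-numbered points blown up first.

Away from $f=a_5,\dots,a_8$, the half step is a M\"obius map in $g$ which takes $b_j$ to $b'_{j^*}$ for $j\le4$. So it is an isomorphism there. Suppose that $\{a_5,a_6\}\cap\{a_7,a_8\}=\emptyset$. Near $f=a_7,a_8$, the function $\bar g$ is a unit times $\xi'\eta'$ in \eqref{eq:chart}. Up to this unit, the half step just interchanges $(\xi,\eta)$ and $(\xi',\eta')$. It is thus an isomorphism taking $L_k$ to $E'_k$, and the same holds near $f=a_5,a_6$. When the two sets meet, the half step is still birational on the fibre, so neither it nor its inverse contracts a divisor. This proves (1) and (2).

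Over $f\in\C^*$, the functions $u_1,u_2$ are holomorphic maps $\widehat\X\to\PP^1$, and $\X$ is the locus where both are finite. Up to constant factors, the half step interchanges them. A section of $\X$ is mapped to a meromorphic, hence holomorphic, section of the proper family $\widehat\X'$. Both functions remain finite on it, which proves (3).
\end{proof}

\subsection{Interior and exterior parametrices}
Let $\HH$, $\HH_+$ and $\HH_-$ be the spaces of holomorphic $\C^2$-valued functions on $\C^*$, $\C$ and $\PP^1\setminus\{0\}$ respectively.

An \emph{interior space} is a subspace $W^i=\Phi^i\HH_+$ of $\HH$, where the $2\times2$ matrix $\Phi^i$ is holomorphic on $\C^*$ and meromorphic at $\infty$, with $\det\Phi^i\sim Cz^{m^i}$ there and $C\ne0$. An \emph{exterior space} is a subspace $W^e=\Phi^e\HH_-$, where $\Phi^e$ is holomorphic on $\C^*$ and meromorphic at $0$, with $\det\Phi^e\sim Cz^{m^e}$ there. They carry the topologies of $\HH_\pm$. The \emph{index} of the pair $(W^i,W^e)$ is $2+m^e-m^i$.

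Let $M\in GL_2(\C)$ be \emph{non-resonant}, meaning that the ratio of its eigenvalues is not in $q^{\Z}\setminus\{1\}$. Define an automorphism of $\HH$ by
\[
(Dy)(z)=zM\,y(qz),\qquad\text{so that}\quad Dz=qzD .
\]

\begin{definition}\label{def:datum}
A \emph{datum} consists of a non-resonant $M$, an interior space with $DW^i\subset W^i$, an exterior space with $D^{-1}W^e\subset W^e$, and four vectors $\zeta_j$. We require that the spaces $V_j$ below are two-dimensional, that the operators $N_j$ have the listed eigenvalues, and that $\zeta_j\in V_j$ is an eigenvector of $N_j$ for $\kappa_{j+1}$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
j&1&3&5&7\\\hline
V_j&W^e/z^{-1}W^e&W^i/zW^i&W^e/D^{-1}W^e&W^i/DW^i\\
N_j&D&D&z/q&z\\
(\kappa_j,\kappa_{j+1})&(a_1,a_2)&(q^{\theta_0},q^{-\theta_0})&(a_5,a_6)&(q^{\theta_t},q^{-\theta_t})
\end{array}
\]
Here $N_1$ and $N_5$ are the inverses of the operators induced by $D^{-1}$ and $q/z$. In a \emph{family of data}, $\theta$, $M$, $\Phi^i$, $\Phi^e$ and the $\zeta_j$ depend holomorphically on a parameter $\delta$ near $0$, with bounded pole orders and constant $m^i,m^e$.
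\end{definition}

The invariance conditions say that
\begin{equation}\label{eq:P}
zM\Phi^i(qz)=\Phi^i(z)P^i(z),\qquad \Phi^e(z)=zM\Phi^e(qz)P^e(z),
\end{equation}
with $P^i$ polynomial in $z$ and $P^e$ polynomial in $1/z$. The eigenvalue conditions give
\[
\det P^i=(z-q^{\theta_t})(z-q^{-\theta_t}),\qquad \det P^e=q(1-a_5/z)(1-a_6/z).
\]
Write $m=m^i$. Comparing leading terms of determinants in \eqref{eq:P}, we find $\det M=q^{-m}$ and $m^e=m-1$. So the pair has index one.

Take a logarithm of $M$ which is a polynomial in $M$, and adjust it by a scalar. This gives a matrix $\Sigma$ and a sign $\varepsilon$ with $q^{-\Sigma}=\varepsilon M$ and $\tr\Sigma=m$. Put $(U_ty)(z)=t^\Sigma y(z/t)$ and $W^i_t=U_tW^i=\Phi^i_t\HH_+$, where $\Phi^i_t=U_t\Phi^i$. Then
\begin{equation}\label{eq:U}
zU_t=tU_tz,\qquad DU_t=tU_tD,\qquad DU_q=\varepsilon z .
\end{equation}
Solving the determinants of \eqref{eq:P} gives, up to non-zero factors independent of $z$,
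\begin{equation}\label{eq:dets}
\det\Phi^i_t\propto z^m\phi^i(z),\qquad\det\Phi^e\propto z^{m-1}\phi^e(z).
\end{equation}

Finally, fix an area form $\wedge$ on each $V_j$, and define linear forms $\lambda_j,\lambda_{j+1}$ on $V_j$ by
\[
\lambda_j(y)=y\wedge\zeta_j,\qquad (N_j-\kappa_j)y=\lambda_{j+1}(y)\,\zeta_j .
\]
For $k\in\{j,j+1\}$ they satisfy
\begin{equation}\label{eq:lambda}
\lambda_k\circ N_j=\kappa_k\lambda_k,\qquad y\wedge(N_j-\kappa_k)y'=\lambda_k(y)\lambda_{k^*}(y').
\end{equation}
For $k=j+1$, the second identity follows from $\adj(N_j-\kappa_{j+1})=\kappa_j-N_j$. Neither identity requires $N_j$ to be diagonalisable.

\section{Fredholm determinants and the tau functions}\label{sec:det}

\subsection{The determinant of a pair}
Let $W^i[n]$ consist of the elements of $W^i$ that are $O(z^{n-1})$ at $\infty$, and $W^e[n']$ of the elements of $W^e$ that are $O(z^{-n'})$ at $0$. Polynomial column operations bring $\Phi^i$ to the form $\Phi\,\diag(z^{k_1},z^{k_2})$ with $\Phi(\infty)$ invertible, and similarly for $\Phi^e$. Hence, for large $n$ and $n'$,
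\[
\dim W^i[n]=2n-m^i,\qquad \dim W^e[n']=2n'+2+m^e,
\]
and leading coefficients identify the successive quotients with $\C^2$. A \emph{volume} on $W^i$ is a sequence of non-zero elements $o_n\in\det W^i[n]$, for large $n$, compatible with these identifications. Volumes on $W^e$ are defined likewise. A volume is unique up to a scalar.

Consider a pair of index $d\ge0$ with volumes, and continuous linear forms $\ell_1,\dots,\ell_d$ on $W^i\oplus W^e$. Let $\Delta_{n,n'}$ be the determinant of
\begin{equation}\label{eq:map}
W^i[n]\oplus W^e[n']\longrightarrow\Big(\bigoplus_{-n'\le k<n}z^k\C^2\Big)\oplus\C^d,\qquad (y,y')\longmapsto\big(\Pi(y+y'),\,\ell(y,y')\big),
\end{equation}
where $\Pi$ truncates the Laurent series. We embed $W^i\cap W^e$ in $W^i\oplus W^e$ by $y\mapsto(y,-y)$.

\begin{proposition}\label{prop:det}
As $n,n'\to\infty$ independently, $\Delta_{n,n'}$ converges to a Fredholm determinant $\Delta(\ell)=\det(1+\mathcal K)$, which depends holomorphically on parameters. There is a unique $\omega(W^i,W^e)\in\bigwedge^d(W^i\cap W^e)$ such that, for all $\ell$,
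\[
\Delta(\ell)=(\ell_1\wedge\dots\wedge\ell_d)\big(\omega(W^i,W^e)\big).
\]
We have $\dim(W^i\cap W^e)\ge d$, with equality if and only if $\omega(W^i,W^e)\ne0$.
\end{proposition}

\begin{proof}
Fix large $n_0$ and $R$. For a monomial $h=z^ne_a$, with $e_1,e_2$ the standard basis and $n\ge n_0$, put
\begin{equation}\label{eq:basis}
\hat h(z)=h(z)+\oint_{|x|=R}\frac{\Phi^i(z)\Phi^i(x)^{-1}-I}{x-z}\,h(x)\,\frac{dx}{2\pi i}.
\end{equation}
The kernel is holomorphic for all $z\in\C^*$, and the contour may be enlarged freely. Taking $z$ inside it shows that $\hat h\in W^i$. Taking $z$ outside shows that $\hat h-h=O(z^{n_0-1})$. For $n<-n_0$, use $\Phi^e$ and the clockwise circle $|x|=1/R$ instead. This gives $\hat h\in W^e$ with $\hat h-h=O(z^{-n_0})$ at $0$.

Complete these vectors by bases of volume one of $W^i[n_0]$ and $W^e[n_0]$. The elements of $W^i\oplus W^e$ are exactly the series in this basis whose coefficients decay faster than any exponential. In this basis the map $(y,y')\mapsto(y+y',\ell(y,y'))$ has a matrix $1+\mathcal K$, whose finite sections are \eqref{eq:map}. Label rows and columns by degrees, giving degree $0$ to the $d$ extra labels. Cauchy's estimates in \eqref{eq:basis} give
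\[
|\mathcal K_{kn}|\le C_c\,c^{|k|}R^{|n|}\qquad\text{for every }c>0,
\]
locally uniformly in parameters. After conjugation by $\diag((2R)^{|n|})$, the entries of $\mathcal K$ are absolutely summable. So $\mathcal K$ is trace class on the corresponding weighted space, and its finite sections converge in trace norm. This proves the first assertion.

Every vector in the range of $\mathcal K$ decays faster than any exponential. Hence $\ker(1+\mathcal K)$ is the kernel of $\ell$ on $W^i\cap W^e$. If $\dim(W^i\cap W^e)>d$, then $\Delta(\ell)=0$ for all $\ell$. Otherwise choose $\ell^0$ injective on $W^i\cap W^e$. The corresponding operator is invertible, so $W^i\cap W^e$ has a basis $y_1,\dots,y_d$ dual to $\ell^0$. The quotient of the operators for $\ell$ and $\ell^0$ is block triangular, which gives $\Delta(\ell)=\Delta(\ell^0)\det(\ell_a(y_b))$. Thus $\omega=\Delta(\ell^0)\,y_1\wedge\dots\wedge y_d$.
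\end{proof}

Let $A$ belong to the group generated by $z$, $D$, the $U_t$ and scalars. Then $A(z^kx)=z^{k+l}A_kx$ for some integer $l$ and matrices $A_k$. We transport volumes on interior and exterior spaces respectively by
\[
(A_*o)_{n+l}=\frac{A\,o_n}{\prod_{0\le k<n}\det A_k},\qquad (A_*o)_{n'-l}=\frac{A\,o_{n'}}{\prod_{-n'\le k<0}\det A_k}.
\]

\begin{lemma}\label{lem:rules}
\begin{enumerate}
\item Suppose that a smaller pair, of non-negative index, is cut out by independent linear forms on $W^i$ or on $W^e$, and give it the induced volumes. Then its $\omega$ is, up to a fixed sign, the contraction of $\omega(W^i,W^e)$ with these forms.
\item With transported volumes, $\omega(AW^i,AW^e)=A\,\omega(W^i,W^e)$.
\item On volumes of the interior space of a datum,
\[
U_{t*}z_*=z_*U_{t*},\qquad U_{t*}D_*=D_*U_{t*},\qquad D_*U_{qt*}=\varepsilon^mz_*U_{t*}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
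For (1), include the forms among the $\ell_a$; then \eqref{eq:map} is block triangular. For (2), note that $A$ intertwines \eqref{eq:map} with the corresponding map for $(n+l,n'-l)$. On the truncated series it has determinant $\prod_{-n'\le k<n}\det A_k$, so the finite determinants agree.

For (3), we have $\det(U_t)_k=t^{m-2k}$ because $\tr\Sigma=m$. By \eqref{eq:U}, $U_tz\,o_n=t^{-(2n-m)}zU_t\,o_n$. The denominator of $U_{t*}z_*o$ contains one more factor than that of $z_*U_{t*}o$, namely $\det(U_t)_n=t^{m-2n}$. These powers cancel, and the same computation applies to $D$. The last identity follows from $DU_{qt}=\varepsilon zU_t$.
\end{proof}

\subsection{The eight tau functions}
Take a datum with volumes, and transport the volume of $W^i$ to $W^i_t$ by $U_{t*}$. For $j=1,5$, let $\pi_j:W^e\to V_j$ be the quotient map. For $j=3,7$, let $\pi_j:W^i_t\to V_j$ be $U_t^{-1}$ followed by the quotient map.

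\begin{definition}\label{def:tau}
Put $v=\omega(W^i_t,W^e)\in W^i_t\cap W^e$ and $v_j=\pi_jv$. The \emph{tau functions} of the datum are
\[
\tau_k(t)=\lambda_k(v_j)\qquad(j=1,3,5,7,\quad k=j,j+1).
\]
\end{definition}

By Proposition \ref{prop:det}, $\tau_k$ is, up to sign, the Fredholm determinant $\Delta(\lambda_k\circ\pi_j)$. The eight operators share the kernels \eqref{eq:basis} and differ in a single row. The $\tau_k$ are entire in $\log t$, and they are holomorphic in $(\log t,\delta)$ in a family. If $\lambda_k\ne0$, Lemma \ref{lem:rules}(1) shows that $\tau_k$ is a constant multiple of the determinant of the pair of index zero cut out by $\lambda_k\circ\pi_j$.

\section{$q$-Painlev\'e VI solutions and zeros of the tau functions}\label{sec:sol}

\subsection{Bilinear equations}
Put $w=z^{-1}D\bar v=\varepsilon U_q^{-1}\bar v$, and define the polynomials
\[
F(x)=t\,\tau_3\tau_4-x\,\tau_1\tau_2,\qquad G(x)=t\,\bar\tau_7\bar\tau_8-x\,\bar\tau_5\bar\tau_6 .
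\]
Their roots are the functions $f$ and $\bar g$ of \eqref{eq:fg}.

\begin{proposition}\label{prop:bil}
The area forms on the $V_j$ can be chosen, independently of $t$ and holomorphically in families, so that
\begin{equation}\label{eq:FG}
\begin{aligned}
F(x)&=v_5\wedge(N_5-x)N_5^{-1}\bar v_5=-\varepsilon\,v_7\wedge(tN_7-x)\bar v_7,\\
G(x)&=N_1\bar v_1\wedge(N_1-x)v_1=-\varepsilon\,\bar v_3\wedge(tN_3-x)v_3,
\end{aligned}
\end{equation}
and
\begin{equation}\label{eq:lax}
F(z)\,w+G(D)\,v=0 .
\end{equation}
\end{proposition}

\begin{proof}
The pair $(W^i_t,DW^e)$ has index three. Put $K_t=W^i_t\cap DW^e$ and $\Omega=\omega(W^i_t,DW^e)$. Define $\varpi_3=\pi_3$ and $\varpi_7=\pi_7$ on $W^i_t$, and $\varpi_1=N_1\pi_1D^{-1}$ and $\varpi_5=\pi_5D^{-1}$ on $DW^e$. The vectors $w,zw,v,Dv$ lie in $K_t$, and \eqref{eq:U} gives their images:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
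&w&zw&v&Dv\\\hline
\varpi_1&0&N_1\bar v_1&v_1&N_1v_1\\
\varpi_3&\varepsilon\bar v_3&0&v_3&tN_3v_3\\
\varpi_5&N_5^{-1}\bar v_5&\bar v_5&0&v_5\\
\varpi_7&\varepsilon\bar v_7&\varepsilon tN_7\bar v_7&v_7&0
\end{array}
\]
Since $zW^i_t=DW^i_{qt}$, the pairs cut out by $\varpi_1,\varpi_3,\varpi_5,\varpi_7$ are respectively
\[
z^{-1}D(W^i_{qt},W^e),\qquad D(W^i_{qt},W^e),\qquad (W^i_t,W^e),\qquad D(W^i_t,W^e).
\]
Their induced exterior volumes do not depend on $t$. Their induced interior volumes are images under $U_{t*}$ of fixed volumes on $W^i$, $zW^i$ or $DW^i$. By the three parts of Lemma \ref{lem:rules}, the contractions of $\Omega$ with the four area forms are therefore $w$, $zw$, $v$, $Dv$, up to non-zero factors independent of $t$. We rescale the area forms to make these factors $1$.

If $\Omega=0$, then $v=\bar v=0$ and all the identities are trivial. Otherwise $\dim K_t=3$, and we write $\langle y,y',y''\rangle=(y\wedge y'\wedge y'')/\Omega$. Our normalisation says that
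\[
\langle w,y,y'\rangle,\qquad\langle zw,y,y'\rangle,\qquad\langle v,y,y'\rangle,\qquad\langle Dv,y,y'\rangle
\]
equal $\varpi_jy\wedge\varpi_jy'$ for $j=1,3,5,7$ respectively. By \eqref{eq:lambda}, $v_j\wedge N_jv_j=\tau_j\tau_{j+1}$. The rules for $j=1,3$ and for $j=5,7$ then give, respectively,
\[
F(x)=\langle v,Dv,(z-x)w\rangle,\qquad G(x)=\langle w,zw,(D-x)v\rangle .
\]
Evaluating the first expression by the rules for $j=5,7$, and the second by those for $j=1,3$, gives \eqref{eq:FG}. Equation \eqref{eq:lax} is Cramer's relation between the four vectors $v,Dv,w,zw$ of $K_t$.
\end{proof}

We keep this normalisation. Substituting eigenvalues for $x$ in \eqref{eq:FG} and using \eqref{eq:lambda}, we obtain
\begin{equation}\label{eq:bil}
\begin{aligned}
F(a_k)&=a_k\,\tau_k\bar\tau_{k^*}&&(k=5,6),\qquad& F(a_k)&=-\varepsilon t\,\tau_k\bar\tau_{k^*}&&(k=7,8),\\
G(a_j)&=a_j\,\bar\tau_j\tau_{j^*}&&(j=1,2),& G(\bar a_j)&=-\varepsilon t\,\bar\tau_j\tau_{j^*}&&(j=3,4).
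\end{aligned}
\end{equation}
Multiplying these in pairs shows that the functions \eqref{eq:fg} satisfy \eqref{eq:qp} wherever all $\tau_j$ and $\bar\tau_j$ are non-zero.

\subsection{Small times}
Let $t$ be small, and put $\varrho_-=\max(|a_7|,|a_8|)$ and $\varrho_+=\min(|a_5|,|a_6|)$. By \eqref{eq:dets}, both $\Phi^i_t$ and $\Phi^e$ are invertible on the annulus
\[
\mathcal A=\{|q|\varrho_-<|z|<\varrho_+\}.
\]
Use their columns as frames over $|z|<\varrho_+$ and $|z|>|q|\varrho_-$ respectively. This defines a vector bundle $\mathcal E_t$ of degree $-1$ on $\PP^1$, whose space of sections is $W^i_t\cap W^e$. Elements of $K_t$ are sections with poles at most at $a_5,a_6$.

For $y,y'\in K_t$, the function $\det(y,y')$ is $z^m\phi^i(z)$ times an entire function. It is also $z^{m+1}\phi^e(qz)$ times a function holomorphic on $\PP^1\setminus\{0\}$. Since $\phi^i(z)$ and $\phi^e(qz)$ have no common zero,
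\begin{equation}\label{eq:Q}
\det(y,y')=z^m\phi^i(z)\phi^e(qz)\,Q_{y,y'}(z),\qquad Q_{y,y'}\in\C[z],\quad\deg Q_{y,y'}\le1 .
\end{equation}
The constant and linear coefficients of $Q_{y,y'}$ are non-zero multiples of $\varpi_3y\wedge\varpi_3y'$ and $\varpi_1y\wedge\varpi_1y'$. For $Q_{v,Dv}$ they are thus non-zero multiples of $\tau_3\tau_4$ and $\tau_1\tau_2$.

\begin{lemma}\label{lem:coord}
Let $t$ be small and $\tau_1\tau_2\ne0$. Then $f$ is the root of $Q_{v,Dv}$. If $f\ne a_5,a_6$, then $Dv=\bar g\,v$ in the fibre of $\mathcal E_t$ at $z=f$.
\end{lemma}

\begin{proof}
If $G$ were zero, then by \eqref{eq:bil} $F$ would have a root in $\{a_5,a_6\}$ and another in $\{a_7,a_8\}$. So $G\ne0$. Taking determinants of \eqref{eq:lax} with $v$ and with $Dv$ shows that $F$ divides $Q_{v,Dv}$. Since $v\neq0$, it spans the sections of $\mathcal E_t\cong\OO\oplus\OO(-1)$, so it vanishes in no fibre. Now evaluate \eqref{eq:lax} at $z=f$.
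\end{proof}

\begin{lemma}\label{lem:nondeg}
If $\tau_1\tau_2$ and $\tau_3\tau_4$ are not both identically zero, then $\nu_f(t)=\nu_g(t)=0$ for every small $t$.
\end{lemma}

\begin{proof}
If $\nu_g(t)>0$, then $F$ has two distinct roots by \eqref{eq:bil}, so $F=0$. It therefore suffices to rule out $F=0$ at a small time $t$.

Suppose that $F=0$. Then $\mathcal E_t$ has a section $y\ne0$ with $\det(y,Dy)=0$. If $v\ne0$, take $y=v$. If $v=0$, there are at least two independent sections, so $\mathcal E_t\cong\OO(n)\oplus\OO(-1-n)$ with $n\ge1$. Take $y\neq 0$ such that $zy$ is also a section. Then $Q_{zy,Dzy}=qz^2Q_{y,Dy}$, and \eqref{eq:Q} forces both sides to vanish.

After dividing by a polynomial, we may assume that the section $y$ vanishes only at $\infty$, to an order $d\ge0$. Write $Dy=\rho y$. By \eqref{eq:P}, the coordinate vectors $h^i,h^e$ of $y$ in the two frames satisfy
\[
tP^i(z/t)\,h^i(qz)=\rho(z)h^i(z)\quad(|z|<\varrho_+),\qquad P^e(z)h^e(z)=\rho(z)^{-1}h^e(qz)\quad(|z|>\varrho_-).
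\]
Thus $\rho$ is holomorphic and divides $\det P^i(z/t)$ in the first region, and $1/\rho$ is holomorphic and divides $\det P^e$ in the second. Hence $\rho$ is rational, with $k\le2$ zeros taken from $a_7,a_8$ and $k$ poles taken from $a_5,a_6$. Moreover,
\[
\rho(0)\in\{qa_3,qa_4\},\qquad q^d\rho(\infty)\in\{a_1,a_2\}.
\]
By \eqref{eq:small}, $\rho$ is not constant, so $k\ge1$.

Let $\psi^i$ be the product of $(qa/z;q)_\infty$ over the zeros $a$ of $\rho$, and $\psi^e$ the product of $(z/a;q)_\infty$ over its poles. Then $x=y/(\psi^i\psi^e)$ is holomorphic on $\mathcal A$, and $Dx=cz^kx$ with $c\ne0$. Its Laurent coefficients satisfy $q^nMx_n=c\,x_{n+1-k}$. For $k=2$ they would grow faster than any exponential, which is impossible. So $k=1$, and non-resonance gives $x=z^ne$ with $e$ an eigenvector of $M$, hence of $\Sigma$.

Now $\psi^ix\in W^i_t$ and $\psi^ex\in W^e$. For any other small time $t'$, applying $U_{t'/t}$ gives $\psi^i(zt/t')\,x\in W^i_{t'}$. Therefore $\psi^i(zt/t')\psi^e(z)\,x$ is a non-zero element of $W^i_{t'}\cap W^e$. By Proposition \ref{prop:det}, $v(t')$ is a multiple of it, possibly zero. So $\det(v,Dv)=0$ at all small times, contrary to the hypothesis.
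\end{proof}

\subsection{Tau functions and the initial value space}

A solution may lie in $E_j$ for all $t$, and then $\tau_j$ has to vanish identically. We include this case by deformation.

\begin{definition}\label{def:adm}
A datum is \emph{admissible} if $\tau_1\tau_2$ and $\tau_3\tau_4$ are not both identically zero, and if it is the member $\delta=0$ of a family on which no $\tau_j(t,\delta)$ vanishes identically.
\end{definition}

Constant families are allowed, so a datum with no identically vanishing tau function is admissible.

\begin{proposition}\label{prop:lift}
An admissible datum determines a solution $\gamma$ satisfying \eqref{eq:fg}. The equalities \eqref{eq:main} hold whenever $\nu_f(t)=\nu_g(t)=0$.
\end{proposition}

\begin{proof}
Let $\mathcal U$ be the set of $(t,\delta)$ where neither $(\tau_1\tau_2,\tau_3\tau_4)$ nor $(\tau_5\tau_6,\tau_7\tau_8)$ is $(0,0)$. By Lemma \ref{lem:nondeg}, it contains all small times for all $\delta$ near $0$. We claim that \eqref{eq:fg} extends to a holomorphic map $\gamma:\mathcal U\to\X$ with
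\begin{equation}\label{eq:pull}
\gamma^*E_j=\dv\tau_j\qquad(1\le j\le8).
\end{equation}

Consider a point of $\mathcal U$ where $\tau_7\tau_8=0$, so that $\tau_5\tau_6\ne0$. By \eqref{eq:bil}, the non-zero polynomial $F$ has the root $a_7$ or $a_8$, so $\tau_1\tau_2\tau_3\tau_4\ne0$. Again by \eqref{eq:bil}, the equations \eqref{eq:chart} hold nearby with $\xi,\xi',\eta,\eta'$ equal to $\tau_7,\bar\tau_7,\tau_8,\bar\tau_8$ times suitable units. If $\tau_7$ and $\bar\tau_7$ both vanished, then $v_7,\bar v_7\in\C\zeta_7$, and \eqref{eq:FG} would give $F=0$. Hence $(\xi,\xi')\ne(0,0)$, which proves the claim near this point. The other three pairs are treated in the same way, using $G$ at time $t/q$ for $j\le4$.

The equation $\gamma(qt,\delta)=T\gamma(t,\delta)$ holds on a dense set by \eqref{eq:bil}. By Lemma \ref{lem:T}(1), it holds whenever both points lie in $\mathcal U$ and $t\notin\mathcal R$. For $\delta=0$ this omits only a discrete set of times. Lemma \ref{lem:T}(3) then extends $\gamma(\cdot,0)$ from small times to all times. Restricting \eqref{eq:pull} to $\delta=0$ gives the last assertion.
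\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(1) By Lemma \ref{lem:T}(2), on $\X$ we have
\begin{align*}
\dv(g-a_j)&=E_j+TE_{j^*}-E_5-E_6&&(j\le4),\\
\dv(f-a_k)&=E_k+T^{-1}E_{k^*}-E_1-E_2&&(k\ge5).
\end{align*}
Up to nowhere vanishing factors, \eqref{eq:bil} says that the pull-backs of these functions under $\gamma$ are
\[
\frac{\tau_j(t)\,\tau_{j^*}(t/q)}{\tau_5(t)\tau_6(t)},\qquad\frac{\tau_k(t)\,\tau_{k^*}(qt)}{\tau_1(t)\tau_2(t)} .
\]
We claim that $\dv\tau_j(q^{-n}t,\delta)=\gamma^*(T^nE_j)$ on the set of $(t,\delta)$ with $t$ small. For $n=0$ this is \eqref{eq:pull}. Assume it for $n$. The first relation, composed with $T^{-n}$, gives it for $n+1$ and $j\le4$. The second, composed with $T^{-n-1}$, then gives it for $j\ge5$. Restricting to $\delta=0$ proves (1).

(2) Suppose that $f$ and $g$ are finite at $t$. Then $\nu_f(t)=\ord_t\tau_1\tau_2$ and $\nu_g(t)=\ord_t\tau_5\tau_6$. Near $\gamma(t)$, the divisors $L_5+L_6$ and $L_7+L_8$ have the equations $(f-a_5)(f-a_6)$ and $u_1$. From \eqref{eq:bil}, first on the family and then at $\delta=0$,
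\[
\tau_5\tau_6\,\bar\tau_5\bar\tau_6=(\tau_1\tau_2)^2(f-a_5)(f-a_6),\qquad t\,\tau_5\tau_6\,\bar\tau_7\bar\tau_8=(\tau_1\tau_2)^2\,u_1(\gamma).
\]
Taking the smaller of the two orders gives the first of the relations
\[
\nu_g(t)+\nu_g(qt)=2\nu_f(t)+\mu_f(t),\qquad \nu_f(t/q)+\nu_f(t)=2\nu_g(t)+\mu_g(t).
\]
If $f$ or $g$ is infinite, the same computation applies with $1/f$ or $1/g$ as coordinate. The second relation follows in the same way from the equations for $G$. All four quantities vanish at small times, so the relations determine $\nu_f$ and $\nu_g$ by backward recursion. The stated sums solve this recursion.

(3) By (2), the condition is equivalent to $\nu_f(t)=\nu_g(t)=0$, which implies \eqref{eq:main} by Proposition \ref{prop:lift}. Conversely, $E_1+E_2$ is disjoint from $E_3+E_4$, and $E_5+E_6$ is disjoint from $E_7+E_8$. So \eqref{eq:main} forces $\nu_f(t)=\nu_g(t)=0$.
\end{proof}

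\subsection{Proof of Theorem \ref{thm:main}}
By Proposition \ref{prop:lift} and Theorem \ref{thm:sharp}(3), it suffices to find an admissible datum with $\gamma(t_0)=p$. Throughout this subsection $t=t_0$. Choose a holomorphic arc $p_\delta$ in $\X$, with $\theta$ varying and $p_0=p$. We take it so that, for $\delta\ne0$, we have $a_j\ne a_{j^*}$ for all $j$, and $f,g\in\C^*$ with $f\ne a_5,\dots,a_8$.

\smallskip\noindent\emph{Step 1: a linear system.}
Put $S_0=q(a_3+a_4)$ and $S_\infty=q(a_1+a_2)$, and evaluate $f,u_1,u_2$ at $p_\delta$. If $f(p)\ne\infty$, set
\[
B_{21}=z-f,\qquad B_{11}=u_1,\qquad B_{22}=S_\infty z(z-f)+\frac{u_1+u_2-S_0}{f}\,z+S_0-u_1 .
\]
If $f(p)=\infty$, set
\[
B_{21}=1-\frac zf,\quad B_{11}=\frac{u_1z^2}{f^2},\quad
B_{22}=\Big(S_\infty-\frac{qu_1}{f^2}\Big)z^2+\Big(\frac{qu_1+u_2}{f^2}-S_\infty\Big)fz+S_0\Big(1-\frac zf\Big).
\]
These coefficients are holomorphic at $p$. Indeed, $u_1+u_2-S_0\equiv q(g-a_3)(g-a_4)/g$ modulo $f$, and this is divisible by $f$ in the chart of $E_3,E_4$. Likewise, $(qu_1+u_2)/f^2-S_\infty\equiv q(g-a_1)(g-a_2)/g$ modulo $1/f$.

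In both cases $B_{11}(f)=u_1$ and $B_{22}(f)=u_2$. So the equation $\det B=\prod_{k=5}^8(z-a_k)$ defines a polynomial $B_{12}$ of degree at most three, holomorphic in $\delta$. Let
\[
(\mathcal Dy)(z)=\frac{B(z)\,y(qz)}{(z-a_5)(z-a_6)}
\]
act on local sections of $\OO\oplus\OO(-1)$, whose frame at infinity is $(e_1,z^{-1}e_2)$. Computing traces and determinants shows that $\mathcal D$ has eigenvalues $qa_3,qa_4$ on the fibre at $0$, and $a_1,a_2$ on the fibre at $\infty$.

\smallskip\noindent\emph{Step 2: reduction to constant coefficients for $\delta=0$.}
On $\varrho_-<|z|<\varrho_+$, the matrix of $z^{-1}\mathcal D$ is invertible and its determinant has winding number zero. It glues $\mathcal A\times\C^2$ to a bundle of degree zero on $\C^*/q^{\Z}$, whose sections are the solutions of $\mathcal Dy=zy$. We claim that this bundle is semistable.

If not, a line subbundle of degree $k-1\ge1$ gives a holomorphic $x\neq0$ on $\mathcal A$ with $\mathcal Dx=cz^kx$. The functions $y_+=\phi^ix$ and $y_-=\phi^ex$ satisfy
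\[
y_+(qz)=cz^{k-2}\adj B(z)\,y_+(z),\qquad cz^ky_-(z)=B(z)\,y_-(qz).
\]
The first equation continues $y_+$ to $0<|z|<\varrho_+$ with at most polynomial growth at $0$. So $y_+$ is meromorphic there, and comparing orders gives $k=2$. The second equation then continues $y_-$ outwards. It is meromorphic at $\infty$, because $z^{-2}B$ is bounded in the frame at infinity.

Hence $y=\phi^ey_+=\phi^iy_-$ is a Laurent polynomial. After multiplying it by a power of $z$, which changes $c$, it is a polynomial with $y(0)\ne0$ and
\[
\mathcal Dy=c\,\frac{(z-a_7)(z-a_8)}{(z-a_5)(z-a_6)}\,y .
\]
At $0$ this gives $1/(qc)\in\{a_3,a_4\}$. If $y$ has a pole of order $n\ge0$ at $\infty$ as a section, it also gives $q^n/(qc)\in\{a_1,a_2\}$. This contradicts \eqref{eq:small} and proves the claim.

By Atiyah's classification \cite{A}, a semistable bundle of rank two and degree zero on an elliptic curve is a sum of two line bundles of degree zero, or the non-split self-extension of one. In both cases it has a constant factor of automorphy. So there are a matrix $M$ and a holomorphic invertible matrix $Y$ on $\mathcal A$ with
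\begin{equation}\label{eq:Y}
Y\mathcal D=DY .
\end{equation}
If $M$ is resonant, we diagonalise it and multiply $Y$ on the left by a suitable $\diag(z^n,1)$, which makes its eigenvalues equal. So we may take $M$ non-resonant.

\smallskip\noindent\emph{Step 3: dependence on $\delta$.}
For small $\delta$, the same $Y$ conjugates $\mathcal D$ to $y\mapsto zA_\delta(z)y(qz)$ with $A_\delta=M+O(\delta)$. Fix $\varrho\in(\varrho_-,\varrho_+)$. We solve
\[
H(z)A_\delta(z)=M_\delta H(qz)\quad(|z|=\varrho),\qquad H=I+\sum_{n\ne0}H_nz^n,
\]
with $H$ in the Wiener algebra of $|q|\varrho\le|z|\le\varrho$. The linearisation at $\delta=0$ is
\[
((H_n),M')\longmapsto\sum_{n\ne0}(H_nM-q^nMH_n)z^n-M' .
\]
By non-resonance, it is an isomorphism onto the Wiener algebra of the circle. The implicit function theorem gives $H$ and $M_\delta$ holomorphic in $\delta$, and the equation continues $H$ to $\mathcal A$. Replacing $Y$ by $HY$, we obtain \eqref{eq:Y} holomorphically in $\delta$.

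\smallskip\noindent\emph{Step 4: the datum.}
Birkhoff factorisation gives
\[
Y=\Phi^i_{t_0}Y_+,\qquad Y\diag(1,z^{-1})=\Phi^eY_-,
\]
with $Y_+$ holomorphic and invertible on $|z|<\varrho_+$, and $Y_-$ on $|q|\varrho_-<|z|\le\infty$. We absorb the diagonal factors in $\Phi^i_{t_0}$ and $\Phi^e$, which are then meromorphic at $\infty$ and $0$ respectively. These factorisations extend holomorphically from $\delta=0$. Indeed, after the factors for $\delta=0$ are removed, what remains is close to $I$, and so has a canonical factorisation holomorphic in $\delta$.

Define $P^i$ and $P^e$ from $\Phi^i_{t_0}$ and $\Phi^e$ by \eqref{eq:P}. By \eqref{eq:Y}, they represent $\mathcal D$ near $|z|\le\varrho$ and $\mathcal D^{-1}$ near $|z|\ge\varrho$ in holomorphic frames. So they are polynomials in $z$ and $1/z$ respectively, and \eqref{eq:P} continues both parametrices holomorphically to $\C^*$. As in Section \ref{sec:setup}, $\det M=q^{-m^i}$, so $\Sigma$ can be chosen, holomorphically in $\delta$. Put
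\[
W^i=U_{t_0}^{-1}\big(\Phi^i_{t_0}\HH_+\big),\qquad W^e=\Phi^e\HH_- .
\]
Step 1 gives the eigenvalue conditions of Definition \ref{def:datum}. For $\delta\ne0$ the eigenvalues of each $N_j$ are distinct, so a column of $N_j-\kappa_j$ is an eigenvector for $\kappa_{j+1}$. Dividing it by a power of $\delta$ gives a vector $\zeta_j$ that is holomorphic and non-zero at $\delta=0$. We have obtained a family of data.

\smallskip\noindent\emph{Step 5: the initial value.}
The matrix $Y$ identifies $\OO\oplus\OO(-1)$ with $\mathcal E_{t_0}$, so $\det Y\propto z^m\phi^i\phi^e$ and $v$ is a non-zero multiple of $Ye_1$. Hence $Q_{v,Dv}$ is a non-zero multiple of $B_{21}$, and $\nu_f(t_0)=0$ for all $\delta$. For $\delta\ne0$, Lemma \ref{lem:coord} shows that \eqref{eq:fg} reproduces the value of $f$ at $p_\delta$, and that $\bar g=u_1/((f-a_5)(f-a_6))$. By \eqref{eq:bil}, all $\tau_j(t_0,\delta)$ are non-zero and $g$ also takes its value at $p_\delta$. So the datum at $\delta=0$ is admissible, and $\gamma(t_0,\delta)=p_\delta$ for $\delta\neq0$. By continuity, $\gamma(t_0,0)=p$. \qed

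\subsection{Proofs of Theorem \ref{thm:widom} and Proposition \ref{prop:example}}\label{sec:widom}
Assume \eqref{eq:generic}. We first restate the construction of \cite{DR} in our gauge. Put $M=-q^{\sigma\sigma_3}$, $\Sigma=-\sigma\sigma_3$, $\chi_\alpha=q^{\theta_\alpha}+q^{-\theta_\alpha}$ and
\begin{align*}
P_0&=\frac1{q^\sigma-q^{-\sigma}}\begin{bmatrix}q^\sigma\chi_0-\chi_t&q^{-\theta_t}[\theta_t+\sigma;\theta_0]\\-q^{-\theta_t}[\theta_t-\sigma;\theta_0]&\chi_t-q^{-\sigma}\chi_0\end{bmatrix},\\
P_\infty&=\frac1{q^\sigma-q^{-\sigma}}\begin{bmatrix}\chi_1-q^{-\sigma}\chi_\infty&q^{-\theta_1}[\theta_1-\sigma;\theta_\infty]\\-q^{-\theta_1}[\theta_1+\sigma;\theta_\infty]&q^\sigma\chi_\infty-\chi_1\end{bmatrix}.
\end{align*}
Let $X^i=I+O(z^{-1})$ and $X^e=I+O(z)$ solve \eqref{eq:P} with $P^i=zM+P_0$ and $P^e=(zM)^{-1}+P_\infty$. The Heine parametrices of \cite[\S2.4]{DR} are $\Psi^i_\infty=\adj X^i$ and $\Psi^e_0=\Psi_0^e(0)(X^e)^{-1}$. At first order, \eqref{eq:P} gives $X^i_{12}\sim\beta^i/z$ and $X^e_{21}\sim\beta^ez$, where
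\begin{equation}\label{eq:beta}
\beta^i=\frac{q^{1-\theta_t}[\theta_t+\sigma;\theta_0]}{[2\sigma][1-2\sigma]},\qquad
\beta^e=-\frac{q^{-\theta_1}[\theta_1+\sigma;\theta_\infty]}{[2\sigma][1-2\sigma]} .
\end{equation}
Following \cite{DR}, put $r=c_{0t}s$ with
\[
c_{0t}=q^{2\sigma(1-\theta_t-\theta_1)}\frac{\Gamma_q(1-2\sigma)^2}{\Gamma_q(1+2\sigma)^2}\prod_\pm\frac{\Gamma_q(1+\theta_t\pm\theta_0+\sigma)\,\Gamma_q(1+\theta_1\pm\theta_\infty+\sigma)}{\Gamma_q(1+\theta_t\pm\theta_0-\sigma)\,\Gamma_q(1+\theta_1\pm\theta_\infty-\sigma)} .
\]
The $q$-gamma function enters our argument only through $(1-q)\Gamma_q(x+1)=[x]\Gamma_q(x)$. Write $\hat r=r(-t)^{2\sigma}$. For small $t$, with $\mathsf T$ denoting Toeplitz operators on a circle in $\mathcal A$,
\[
\tau_W=\det\mathsf T(J)\mathsf T(J^{-1}),\qquad J=\phi^i\hat J,\qquad\hat J=X^i(z/t)^{-1}\diag(\hat r,1)X^e(z).
\]
This function continues analytically to $\mathcal T$ and tends to $1$ as $t\to0$ \cite[Lemma 3.3, Theorem 1.4]{DR}.

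Put $h_\pm=[\theta_1+\theta_\infty\pm\sigma]$ and $k_\pm=[1+\theta_1-\theta_\infty\pm\sigma]$. The vector $x^e=(h_-,-h_+)$ is an eigenvector of $P_\infty$ for $q^{\theta_\infty}$. Our datum is
\[
W^i_t=\diag(\hat r^{-1},1)X^i(z/t)\HH_+,\qquad W^e=X^e\big(z^{-1}\HH_-+\C x^e\big).
\]
The $\zeta_j$ are determined up to scale. We will use the following form of irreducibility.
\begin{itemize}
\item[($*$)] No non-zero $y=X^ih$ or $y=X^eh$, with $h$ rational, satisfies $\det(y,Dy)=0$.
\end{itemize}
In the first case, take $h$ polynomial with coprime entries. Then $Dy=\rho y$, where $\rho$ is a polynomial dividing $\det P^i$. The behaviour at infinity shows that $\rho$ has degree one and leading coefficient in $-q^{\pm\sigma+\Z}$. Its root is $q^{\pm\theta_t}$ and $\rho(0)=q^{\pm\theta_0}$, contradicting \eqref{eq:generic}. The second case is symmetric.

\begin{proof}[Proof of Theorem \ref{thm:widom}]
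\emph{The case $j=1$.} The pair cut out by $\lambda_1$ is $(W^i_t,X^ez^{-1}\HH_-)$, which we call the \emph{standard pair}. Take $t$ small, and let $\Pi_+$ be the projection onto non-negative powers. With $n_0=0$, the interior basis \eqref{eq:basis} is given by $\Phi^i_t\mathsf T(\Phi^i_t)^{-1}$. The projection onto non-negative powers along the exterior space is $X^e\Pi_+(X^e)^{-1}$. Hence
\[
\tau_1\doteq\det\big(\mathsf T(X^e)\mathsf T(\hat J^{-1})\mathsf T(\Phi^i_t)^{-1}\big)=\det\mathsf T(\hat J)\mathsf T(\hat J^{-1}).
\]
Since $\phi^i$ is scalar, and holomorphic and invertible outside the circle, this equals
\[
\tau_W\cdot\det\big(\mathsf T(\phi^i)^{-1}\mathsf T(X^e)\mathsf T(\phi^i)\mathsf T(X^e)^{-1}\big).
\]
For $t$ near $0$ we may shrink the circle, so that $X^e$ has a holomorphic logarithm inside it. We apply the formula $\det(e^Ae^Be^{-A}e^{-B})=e^{\tr(AB-BA)}$, valid when $AB-BA$ is trace class \cite{HH}. As $\det X^e=\phi^e$, the last determinant is
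\[
\exp\Big(-\sum_{n\ge1}n(\log\phi^i)_{-n}(\log\phi^e)_n\Big)
=\exp\Big(-\sum_{n\ge1}\frac{q^n(a_7^n+a_8^n)(a_5^n+a_6^n)}{n(1-q^n)^2}\Big)=\mathcal P(t;\theta).
\]

\emph{Reduction of the other cases to $j=1$.} Passing to the kernel of $\lambda_j$ replaces $a_j$ by $a_j/q$ for $j=1,2,7,8$, and by $qa_j$ for $j=3,4,5,6$. This follows from $Dz=qzD$, and the other eigenvalues are unchanged. For $j=5,6$ we substitute $z=q^{1/2}z'$. For $j=3,4,7,8$ we apply $\mathcal G(y_1,y_2)=(y_2/z,y_1)$ to both spaces, which replaces $M$ by $-q^{1/2}q^{(1/2-\sigma)\sigma_3}$. After removing the scalar $q^{1/2}$ from $D$ in these two cases, the eigenvalues are those of the standard pair for the values $t',\theta',\sigma'$ in \eqref{eq:table}.

These substitutions, and constant diagonal matrices, only relabel and rescale monomials. Since $\Sigma$ is diagonal, each basis vector in Proposition \ref{prop:det} may be taken to be a power of $t$ times the image under $U_t$ of a fixed vector. The determinants therefore change only by factors $Ct^c$.

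The new interior space has $m^i=0$. If its column degrees were $-k<0<k$, then the generator $y$ of degree $-k$ would satisfy $Dy\in\C[z]y$, contrary to ($*$). So it has a parametrix equal to $I$ at infinity. The same argument applies to the exterior space. The eigenvalues determine the diagonal entries of the new $P_0$ and $P_\infty$, and the non-zero products of their off-diagonal entries. Hence each space is standard up to a constant diagonal matrix, and it remains to find $s'$. Primes will refer to the new parameters.

\emph{The twist for $j=2,5,6$.} The new exterior space is $\diag(d,1)$ times the standard one, and $\hat r'=d\hat r$. The elements of $W^e$ that are regular at $0$ form a line, with value $x^e$ there. In terms of the new space, $W^e$ is obtained by adjoining an eigenvector of $D$ or of $z$ in the relevant quotient. So $x^e$ is proportional to $\diag(d,1)x'$, where $x'$ spans the kernel of
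\[
P_\infty'-q^{-\theta_\infty'},\qquad M^{-1}+q^{\theta_1'}P_\infty',\qquad M^{-1}+q^{-\theta_1'}P_\infty'
\]
respectively. These kernels are spanned by $(k_-,-k_+)$, $(q^{2\sigma}h_-k_-,-h_+k_+)$ and $(1,-1)$. Therefore
\[
d=\frac{h_-k_+}{h_+k_-},\qquad d=q^{-2\sigma}\frac{k_+}{k_-},\qquad d=\frac{h_-}{h_+}
\]
respectively. In each case $r'/r=d\,(t/t')^{2\sigma}=c_{0t}'/c_{0t}$, so $s'=s$.

\emph{The twist for $j=3,4,7,8$.} The kernel of $\lambda_j$ contains $\diag(\hat r^{-1},1)X^i(z/t)x$. Here $x$ spans the image of $P_0-q^{\pm\theta_0}$ for $j=3,4$, and of $P_0+q^{\pm\theta_t}M$ for $j=7,8$. Explicitly,
\[
\frac{x_1}{x_2}=\frac{[\theta_t\mp\theta_0+\sigma]}{[\theta_t\mp\theta_0-\sigma]}\quad(j=3,4),\qquad
\frac{x_1}{x_2}=\frac{[\theta_t+\sigma;\theta_0]}{[\theta_t-\sigma;\theta_0]}\quad(j=7),\qquad
\frac{x_1}{x_2}=q^{2\sigma}\quad(j=8).
\]
Write the new spaces as $\diag(d_1^{-1},1)X^{i\prime}(z/t')\HH_+$ and $\diag(d_2,1)X^{e\prime}z^{-1}\HH_-$, so that $\hat r'=d_1d_2$. Apply $\mathcal G$ to the vector above and to $X^ex^e$, and compare leading terms. This gives
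\[
t'\beta^{i\prime}/d_1=\hat r\,x_2/x_1,\qquad\beta^{e\prime}/d_2=-h_-/h_+ .
\]
By \eqref{eq:beta},
\[
rr'=-\Big(\frac{t'}t\Big)^{2\sigma}q^{1-\theta_t'-\theta_1}\,\frac{x_1}{x_2}\,\frac{[\theta_t'+\sigma';\theta_0']\,h_+k_-}{[2\sigma]^2[1-2\sigma]^2}=-c_{0t}c_{0t}',
\]
so $s'=-1/s$. We have shown that $\tau_j\doteq\mathcal P(t';\theta')\tau_j^W$ for all $j$. In particular, the datum is admissible.

\emph{The transcendents.} Let $\Psi_{0t}$ and $A(z)$ be the intermediate solution and the Jimbo--Sakai matrix of \cite[\S2.3]{DR}, so that $A=-z\Psi_{0t}(qz)q^{-\sigma\sigma_3}\Psi_{0t}(z)^{-1}$. In the frame $\phi^i\Psi_{0t}^{-1}$, the bundle $\mathcal E_t$ is $\OO(-1)\oplus\OO$, the vector $v$ is a multiple of $e_2$, and $D$ has the matrix $\adj A/((z-a_5)(z-a_6))$. For generic small $t$, Lemma \ref{lem:coord} gives $A_{12}(f)=0$ and $A_{11}(f)=u_1$, hence $A_{22}(f)=u_2$. This is \cite[Definition 2.4]{DR}, so our solution is theirs.

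The products $\mathcal P$ for $j=7,8$ cancel against those for $j=5,6$. Thus \eqref{eq:fg} gives $g\doteq\tau_7^W\tau_8^W/(\tau_5^W\tau_6^W)$. Since every $\tau_j^W$ tends to $1$ as $t\to0$, the factor $Ct^c$ is the leading term of $g$. By \cite[Theorem 2.14]{R}, as normalised in \cite[Theorem 2.5]{DR}, this term is the prefactor in \eqref{eq:gconj}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:example}]
At $t=t_*$ we have $qa_3=a_1$. Since $2\theta_0,2\theta_\infty\notin\Lambda$, the equations
\[
P^i(z)h(qz)=q^{\theta_0}h(z),\qquad \tilde h(qz)=a_1P^e(z)\tilde h(z)
\]
have non-zero power series solutions in $z$ and $1/z$ respectively, with $\tilde h(\infty)=x^e$. Their coefficients are $O(C^nq^{n^2/2})$, so $h\in\HH_+$ and $\tilde h\in\HH_-$. Thus each of $W^i_{t_*}$ and $W^e$ contains a non-zero solution of $Dy=a_1y$.

Each component of such a solution is determined by its constant Laurent coefficient. No component vanishes identically, since otherwise the ratio of the entries of $h$ or $\tilde h$ would be rational, contrary to ($*$). Changing $s$ rescales the first component of $W^i_{t_*}$. So for exactly one $s$ the two solutions are proportional, and we obtain $0\ne y\in W^i_{t_*}\cap W^e$ with $Dy=a_1y$.

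Since $W^i_{t/q}=z^{-1}DW^i_t$, the vectors $y,z^{-1}y,\dots,z^{-n}y$ all lie in $W^i_{q^{-n}t_*}\cap W^e$. For $n\ge1$, Proposition \ref{prop:det} gives $v=0$, so every $\tau_j$ vanishes at $q^{-n}t_*$. The factors $\mathcal P(t';\theta')$ have no zeros on $\mathcal T$, and the claim follows from Theorem \ref{thm:widom}.
\end{proof}

\section{Conclusion}
Every orbit of $\qP$, for every choice of parameters, is interpolated from small times by a solution with eight Fredholm determinant tau functions that are entire in $\log t$. Theorem \ref{thm:sharp} gives their orders of vanishing at all times. The argument suggests two further problems, which we have not treated.
\begin{itemize}
\item Allowing the operators $z^{\pm1}$ and $D^{\pm1}$ in Definition \ref{def:datum} to have zero eigenvalues should give the corresponding theorems for the degenerations of $\qP$.
\item The determinants of Section \ref{sec:det} make sense in higher rank and degree. An analogue of Theorem \ref{thm:main} for $q$-Garnier systems would require a replacement for the explicit charts \eqref{eq:chart}.
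\end{itemize}

\end{document}
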